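\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hyp}[2]{\begin{array}[b]{c}{[#1]}\\[-.6ex]\vdots\\#2\end{array}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;(#3)}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\dia}{\mathsf{dia}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\rred}{\succ^{*}}

\title{From Segments to Topmost Cuts: a Short Normalization Proof
for Modal Natural Deduction with Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
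\small\noindent{\sc Abstract:}
We give a short proof of the normalization theorem of Martini, Masini and
Zorzi for intuitionistic natural deduction with positions. It covers their six
systems, from \textsf{K} to \textsf{S4}, with all proper and commutative
contractions. Any topmost cut can be removed while creating only cuts of lower
degree, so it is enough to count the cuts of each degree. The proof uses no
segments, no lengths or weights of cuts, no choice of a maximal cut, and no
grammar of normal forms.
\end{quotation}

\section{Introduction}

Normalization is easy for implication and conjunction. It becomes laborious
when a rule such as $\lor E$ can stand between an introduction and the matching
elimination. The modal systems of Martini, Masini and Zorzi~\cite{MMZ}, in
which each formula carries a \emph{position}, have two such rules, $\lor E$
and $\Diamond E$. We call them \emph{case rules}. The main theorem
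of~\cite{MMZ} says that, in the intuitionistic systems for \textsf{K},
\textsf{D}, \textsf{T}, \textsf{K4}, \textsf{D4} and \textsf{S4}, every
derivation reduces to one that admits no contraction, proper or commutative.
We prove this theorem for the same systems and the same contractions.

\subsubsection*{The proof in a nutshell}
Call an elimination a \emph{cut} if a contraction applies to it. Take any cut
with no cut above it, move it up through the case rules, and contract it
wherever it meets an introduction. Then:
\begin{itemize}
\item[--] no other cut is copied, since the derivations of its premisses are
normal;
\item[--] every new cut is on an immediate subformula of the formula
eliminated.
\end{itemize}
One cut has been traded for finitely many of lower degree, and this cannot go
on forever.

\subsubsection*{A short history}
Induction on the degree of cuts goes back to Gentzen~\cite{Plato},
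Turing~\cite{Gandy} and Prawitz~\cite{Prawitz}. For implication alone, the
multiset of the degrees of the cuts is a standard measure (see~\cite{BS}), and
it is folklore that innermost contractions decrease it.

For case rules, Prawitz replaced formulas by \emph{segments} and measured the
total length of the cut segments of maximal degree. This is the method
of~\cite[Ch.~6]{TS} and of~\cite{MMZ}. Joachimski and Matthes~\cite{JM} argue
instead on an inductive description of the normal forms, as does Abel's proof
by hereditary substitution~\cite{Abel}. The closest work is that of
Suresh~\cite{Suresh} on propositional logic. He replaces segments by weighted
cuts, and gives rules for deciding which cut of maximal degree to contract.

Our notion of cut is the one Suresh uses. Moving an elimination through all
the case rules in one go is already part of the proofs
in~\cite{JM,Abel,MMZ}. What we add is the observation that, at a topmost cut,
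this move decreases the unweighted measure of the implicational case. Both the
weights and the selection rules can then be dropped.

\subsubsection*{Content of the paper}
Sections~\ref{sec:prel} and~\ref{sec:sys} recall the systems.
Section~\ref{sec:norm} recalls the contractions, checks that they are well
defined, and proves the theorem; the whole normalization argument is
Section~\ref{sec:core}. Section~\ref{sec:cons} gives consequences, and
Section~\ref{sec:disc} a comparison with the earlier proofs. The proof of the
theorem relies on no outside result.

\section{Preliminary Notions}\label{sec:prel}

Fix a countably infinite set of \emph{tokens} $x,y,z,\dots$\,. A
\emph{position} $\alpha,\beta,\dots$ is a finite, possibly empty, sequence of
tokens. Juxtaposition is concatenation, and $|\alpha|$ is the length of
$\alpha$. The \emph{prefix replacement} $[\alpha\mapsto\beta]$ sends each
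position $\alpha\eta$ to $\beta\eta$ and fixes all other positions.

Formulas are built with $\land,\lor,\to,\Box,\Diamond$ from \emph{atoms},
which are the proposition symbols and $\bot$. A \emph{position-formula}
$A^\alpha$ consists of a formula and a position. Its \emph{degree} is the
height of the syntax tree of $A$, atoms having degree $0$.

\section{Natural Deduction Systems}\label{sec:sys}

We write derivation trees in linear notation: $t:A^\alpha$ means that $t$ is a
derivation with conclusion $A^\alpha$. Assumptions carry labels $a,b,\dots$,
and a labelled assumption $a:A^\alpha$ is a derivation. The \emph{size} of a
derivation is its number of rule applications.

\subsection{Total logics}
The intuitionistic systems for \textsf{D}, \textsf{T}, \textsf{D4} and
\textsf{S4} have the following introductions and eliminations.
{\small
\[
\rul{s_1:A_1^\alpha\quad s_2:A_2^\alpha}
    {\langle s_1,s_2\rangle:(A_1\land A_2)^\alpha}{\land I}
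\qquad
\rul{t:(A_1\land A_2)^\alpha}{t\cdot\pi_j:A_j^\alpha}{\land E}
\]
\[
\rul{s:A_j^\alpha}{\inj_j\,s:(A_1\lor A_2)^\alpha}{\lor I}
\qquad
\rul{t:(A_1\lor A_2)^\alpha\quad
     \hyp{a_1:A_1^\alpha}{u_1:C^\gamma}\quad
     \hyp{a_2:A_2^\alpha}{u_2:C^\gamma}}
    {t\cdot[a_1.u_1,a_2.u_2]:C^\gamma}{\lor E}
\]
\[
\rul{\hyp{a:A^\alpha}{u:B^\alpha}}{\lambda a.u:(A\to B)^\alpha}{{\to}I}
\qquad
\rul{t:(A\to B)^\alpha\quad s:A^\alpha}{t\cdot s:B^\alpha}{{\to}E}
\]
\[
\rul{u:A^{\alpha x}}{\bx_{\alpha x}\,u:(\Box A)^\alpha}{\Box I}
\qquad
\rul{t:(\Box A)^\alpha}{t\cdot\beta:A^{\alpha\beta}}{\Box E}
\]
\[
\rul{s:A^{\alpha\beta}}{\dia_\beta\,s:(\Diamond A)^\alpha}{\Diamond I}
\qquad
\rul{t:(\Diamond A)^\alpha\quad\hyp{a:A^{\alpha x}}{u:C^\gamma}}
    {t\cdot[a.u]_{\alpha x}:C^\gamma}{\Diamond E}
\]}%
Every elimination has the form $t\cdot e$. Here $t$ derives the \emph{major
premiss}, which is never an atom, and $e$ stands for the rule together with
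the derivations of its other premisses. The dot associates to the left. One
further rule, $\bot_i$, is neither an introduction nor an elimination. It
infers $P^\alpha$ from $\bot^\beta$, where $P$ is an atom and
$P^\alpha\neq\bot^\beta$.

In $\Box I$ and $\Diamond E$, we call $\alpha x$ the \emph{proper position}
and $u$ the \emph{scope}. The \emph{outer positions} of the rule are those of
the open assumptions of $u$ that it does not discharge, together with $\gamma$
in the case of $\Diamond E$. The side condition is that $\alpha x$ is a prefix
of no outer position.

In $\Box E$ and $\Diamond I$ we require $|\beta|\in L$, where $L$ depends on
the logic:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{logic} & \textsf{K}, \textsf{D} & \textsf{T} &
\textsf{K4}, \textsf{D4} & \textsf{S4}\\
\hline
$L$ & $\{1\}$ & $\{0,1\}$ & $\{1,2,\dots\}$ & $\{0,1,2,\dots\}$\\
\hline
\end{tabular}
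\end{center}
We use only the following property of these sets:\footnote{For \textsf{T} the
table in~\cite{MMZ} has $L=\{0\}$, although the derivation of the axiom
\textbf{K} given there needs length~$1$. The set $\{0\}$ also
satisfies~\eqref{eq:L}, so both readings are covered.}
\begin{equation}\label{eq:L}
m,n\in L\ \text{ and }\ m\geq1\quad\Longrightarrow\quad m-1+n\in L .
\end{equation}

\subsection{Partial logics}
The systems for \textsf{K} and \textsf{K4} also have \emph{existence
assumptions} $\ex(\alpha)$, which occur only as leaves. The rules $\Box E$ and
$\Diamond I$ take $\ex(\alpha\beta)$ as an extra premiss. The rules $\Box I$
and $\Diamond E$ discharge the assumptions $\ex(\alpha x)$ in their scope. The
positions of the other open existence assumptions in the scope count as outer
positions. From now on we work in any one of the six systems.

\subsection{Renaming and substitution}
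Consider a rule with proper position $\alpha x$, and a token $z$ new to the
derivation. Applying $[\alpha x\mapsto\alpha z]$ in the scope gives a
derivation with the same conclusion and open assumptions. Indeed, this map
moves no outer position. On the positions present it agrees with the bijection
that exchanges $\alpha x\eta$ and $\alpha z\eta$, which preserves prefixes and
lengths, and hence all rules.

As in~\cite{MMZ}, such \emph{renamings} are made silently, and so are
renamings of discharged labels. By renaming at each $\Box I$ and $\Diamond E$,
from the root upwards, we can always arrange that:
\begin{itemize}
\item[(F)] the last token of each proper position occurs in no outer position
of its rule, and lies outside any finite set of tokens given in advance.
\end{itemize}

Let $\theta=[\alpha x\mapsto\alpha\beta]$ with $|\beta|\in L$, and let $u$ be
a derivation. To form $u\theta$, arrange (F) for the tokens of $x\beta$, apply
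$\theta$ to every position, and delete each $\bot_i$ whose premiss and
conclusion have become equal.

\begin{lemma}\label{lem:pos}
$u\theta$ is a derivation. Its conclusion and open assumptions are the images
under $\theta$ of those of $u$.
\end{lemma}
\begin{proof}
Only the modal rules need checking. We have $\theta(\gamma y)=\theta(\gamma)y$
unless $\gamma y=\alpha x$, in which case
$\theta(\gamma y)=\theta(\gamma)\beta$. So
$\theta(\gamma\delta)=\theta(\gamma)\delta'$, where $\delta'$ is $\delta$ with
at most one token occurrence replaced by $\beta$. By~\eqref{eq:L}, the
instances of $\Box E$ and $\Diamond I$ remain correct.

Let $\gamma y$ be a proper position and $\eta$ an outer position of the same
rule. By (F), $y\neq x$, so $\theta(\gamma y)=\theta(\gamma)y$. Also, $y$
occurs in neither $\eta$ nor $\beta$, hence not in $\theta(\eta)$. So
$\theta(\gamma)y$ is not a prefix of $\theta(\eta)$.
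\end{proof}

\section{Contractions and normalization}\label{sec:norm}

\subsection{Proper contractions}
Write $u[s/a]$ for the result of grafting a copy of $s$ on each open
assumption of $u$ labelled $a$. With $\theta=[\alpha x\mapsto\alpha\beta]$,
the proper contractions are:
\begin{align*}
\langle s_1,s_2\rangle\cdot\pi_j&\;\rhd\;s_j
&(\inj_j\,s)\cdot[a_1.u_1,a_2.u_2]&\;\rhd\;u_j[s/a_j]\\
(\bx_{\alpha x}\,u)\cdot\beta&\;\rhd\;u\theta
&(\dia_\beta\,s)\cdot[a.u]_{\alpha x}&\;\rhd\;(u\theta)[s/a]\\
&&(\lambda a.u)\cdot s&\;\rhd\;u[s/a].
\end{align*}
In the partial systems, $\theta$ turns the formerly discharged assumptions
$\ex(\alpha x)$ into copies of the premiss $\ex(\alpha\beta)$ of $\Box E$ or
$\Diamond I$, and they take its label.

\subsection{Commutative contractions}
Omitting labels and proper positions, write a case rule as
$r\cdot[u_1,\dots,u_k]$, with $k=2$ for $\lor E$ and $k=1$ for $\Diamond E$.
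For every elimination $e$ there is a commutative contraction
\[
r\cdot[u_1,\dots,u_k]\cdot e\;\rhd\;r\cdot[u_1\cdot e,\dots,u_k\cdot e].
\]

\begin{remark}\label{rem:sr}
Each contraction yields a derivation with the same conclusion and no new open
assumption. For the substitution $\theta$ this follows from
Lemma~\ref{lem:pos}, since by the side condition $\theta$ fixes the outer
positions of the $\Box I$ or $\Diamond E$ being removed. Grafting and
commutation may bring new material ($s$, or $e$ and its conclusion) into the
scope of a rule. By (F) we take the last token of that rule's proper position
to be absent from this material, so its side condition persists. Discharged
labels are chosen fresh in the same way. It follows that contracting a
subderivation leaves the rules below it correct.
\end{remark}

\begin{definition}[Reduction and normal form]
We write $\Pi\succ\Pi'$ if $\Pi'$ results from contracting one subderivation
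of $\Pi$. We say that $\Pi$ \emph{reduces} to $\Pi'$, written $\Pi\rred\Pi'$,
if zero or more such steps lead from $\Pi$ to $\Pi'$. A derivation is
\emph{normal} if no step applies to it.
\end{definition}

\subsection{Normalization}\label{sec:core}

\begin{definition}[Cuts]
A \emph{cut} is an application of an elimination whose major premiss is the
conclusion of an introduction or of a case rule. Its \emph{degree} is that of
its major premiss. A cut is \emph{topmost} if the derivations of all its
premisses, minor ones included, contain no cut.
\end{definition}

The cuts are exactly the places where a contraction applies, so a derivation
is normal if and only if it has no cut. Whether an elimination is a cut
depends only on which rule concludes its major premiss. Renaming and position
substitution therefore create no cut. (A deleted $\bot_i$ concludes an atom,
which is never a major premiss.)

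\begin{lemma}\label{lem:top}
If $\Sigma$ ends with a topmost cut of degree $d$, then $\Sigma$ reduces to a
derivation whose cuts all have degree less than $d$.
\end{lemma}
\begin{proof}
By induction on the size of $\Sigma$. All subderivations of $\Sigma$ other
than $\Sigma$ itself are normal. Contract the cut.

\emph{Proper contraction.} For $\land$ and $\Box$ the result is normal. For
$\lor$, $\Diamond$ and $\to$ it has the form $v[s/a]$, where $v$ and $s$ are
normal and $s$ derives an immediate subformula of the formula eliminated. A
cut of $v[s/a]$ must have the conclusion of a grafted copy of $s$ as its major
premiss, so its degree is less than $d$.

\emph{Commutative contraction.} Here $\Sigma=r\cdot[u_1,\dots,u_k]\cdot e$
becomes $r\cdot[u_1\cdot e,\dots,u_k\cdot e]$. Each $u_j\cdot e$ is smaller
than $\Sigma$, and either is normal or ends with a topmost cut of degree $d$.
By induction it reduces to some $w_j$ whose cuts have degree less than $d$.
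The derivation $r\cdot[w_1,\dots,w_k]$ has no cut outside the $w_j$, because
$r\cdot[u_1,\dots,u_k]$ is normal.
\end{proof}

\begin{theorem}[normalization]\label{thm:norm}
In each of the six systems, every derivation reduces to a normal one.
\end{theorem}
\begin{proof}
Fix $D\geq1$ and consider the derivations $\Pi$ whose cuts have degree at most
$D$. Let $n_k$ be the number of cuts of degree $k$ in $\Pi$. We use
lexicographic induction on $(n_D,\dots,n_1)$.

If $\Pi$ is not normal, it has a subderivation $\Sigma=t\cdot e$ that ends
with a topmost cut, of degree $d$ say. Reduce $\Sigma$ inside $\Pi$ by
Lemma~\ref{lem:top}. The one cut of $\Sigma$ is replaced by cuts of degree
less than $d$.

Outside $\Sigma$, the only rule that could become a cut is an elimination $R$
whose major premiss is the conclusion of $\Sigma$. If $e$ is a case rule, then
$R$ was a cut already. If $e$ is $\land E$, ${\to}E$ or $\Box E$, then
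$\Sigma$ derives an immediate subformula of the conclusion of $t$, so the
major premiss of $R$ has degree less than $d$.

Thus $n_d$ decreases and no $n_k$ with $k>d$ increases. The induction
hypothesis applies.
\end{proof}

\section{Consequences of normalization}\label{sec:cons}

\begin{corollary}[Consistency]
A normal derivation without open assumptions ends with an introduction. Hence
none of the six systems proves $\bot^\alpha$, for any $\alpha$.
\end{corollary}
\begin{proof}
We prove the first claim by induction on size. The derivation is not an
assumption. If it were $t\cdot e$, then $t$ would have no open assumption and
would end with an introduction, giving a cut. If it ended with $\bot_i$, the
derivation of the premiss would end with an introduction, but no introduction
concludes $\bot$. The second claim follows by Theorem~\ref{thm:norm} and
Remark~\ref{rem:sr}.
\end{proof}

\begin{remark}
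In~\cite{MMZ}, consistency is carried over to the classical systems, which add
\emph{reductio ad absurdum}, by a double negation translation. The familiar
device of erasing modalities is enough for this purpose. Delete all modal
operators, positions and existence assumptions. Then $\Box I$, $\Box E$ and
$\Diamond I$ become repetitions, $\Diamond E$ becomes the composition of two
derivations, and the remaining rules are classically valid. So every theorem
erases to a tautology, and $\bot$ is not one.
\end{remark}

The same case analysis shows that one need not finish with one topmost cut
before starting on another. For this addition we use the theorem of Dershowitz
and Manna~\cite{DM}: in a finite multiset over a well-order, one cannot go on
forever replacing an element by finitely many smaller ones.

\begin{proposition}\label{prop:any}
Every sequence of single contractions of topmost cuts is finite.
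\end{proposition}
\begin{proof}
Assign to a cut of degree $d$ the pair $(d,m)$, where $m$ is the size of the
subderivation it ends if the cut is topmost, and $m=\omega$ otherwise. Order
the pairs lexicographically, and contract a topmost cut with pair $(d,m)$. By
the proofs of Lemma~\ref{lem:top} and Theorem~\ref{thm:norm}, a new cut either
has degree less than $d$ or ends one of the $u_j\cdot e$. In the second case
its pair is $(d,m')$ with $m'<m$. A surviving cut keeps its degree. If it lies
below the contracted cut, its second component was $\omega$ and cannot grow;
otherwise its subderivation is unchanged. So the multiset of pairs decreases.
\end{proof}

\section{Discussion and future work}\label{sec:disc}

\subsection{Earlier proofs: a comparison}
Lemma~\ref{lem:pos} and Remark~\ref{rem:sr} only show that reduction is well
defined, which any proof of the theorem presupposes. The part to be compared
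is Section~\ref{sec:core}.

\begin{description}
\item[Segments.]
The proof in~\cite{MMZ} defines segments and their lengths, and calls a
segment a cut if it runs from an introduction to the major premiss of an
elimination. Its rank is the maximal degree of these segments, paired with
their total length at that degree. As printed, it needs two further
provisions.

First, the absence of such segments does not imply normality. For assumptions
$a:(p\lor q)^\alpha$ and $c:(p\land q)^\alpha$, the derivation
$a\cdot[a_1.c,a_2.c]\cdot\pi_1$ has none, yet admits a commutative
contraction.

Second, the choice of the segment must take minor premisses into account. Let
$a,b,c:p^\alpha$ and $f:(p\to(p\to p))^\alpha$. The outer cut of
$(\lambda a.\,f\cdot a\cdot a)\cdot((\lambda b.b)\cdot c)$ is an eligible
choice, and contracting it leaves the rank at $(1,2)$.

The textbook treatment~\cite[Ch.~6]{TS} deals with both points through a wider
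class of segments and a finer selection rule. Neither point arises in
Section~\ref{sec:core}.

\item[Weighted cuts.]
Suresh~\cite{Suresh} weighs a commutative cut by the size of the derivation of
its major premiss, and adds up the weights at the maximal degree. As he
explains, contracting one cut can then make a cut below it heavier. His
strategy therefore needs conditions that decide when the lower cut goes first.
In Theorem~\ref{thm:norm} the lower cut counts as one, however much the
derivation above it grows, so no such conditions are needed. (The use of sizes
in Proposition~\ref{prop:any} follows his, with $\omega$ absorbing the
growth.)

The gain does not come from restricting $\bot_i$ to atoms. If compound
conclusions are allowed, as in~\cite{Suresh}, count $\bot_i$ as an
introduction and add the contraction $\bot_i(s)\cdot e\rhd\bot_i(s)$, deleting
the resulting step if it is trivial. At a topmost cut the result is normal,
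and the rest of the proof is unchanged.

\item[Inductively described normal forms.]
The proofs in~\cite{JM,Abel} start from a grammar of normal forms. They treat
elimination from a normal form and substitution into a normal form together,
by a main induction on the formula and side inductions on the grammar. A last
induction covers arbitrary derivations. Lemma~\ref{lem:top} corresponds to
their elimination step, but it does not have to reach a normal form. For this
reason we need no grammar, no normalization of substitutions, and no mutual
induction.
\end{description}

The price of our argument is a measure with one entry for each degree, where
the strategies based on maximal cuts use a pair. In return, the reduction
procedure never inspects a degree: degrees serve only to prove that it stops.

\subsection{Future Work}
Like the theorem of~\cite{MMZ}, Theorem~\ref{thm:norm} asserts weak
normalization. Proposition~\ref{prop:any} goes somewhat further, but says
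nothing about contractions that copy other cuts, so it does not give strong
normalization. The authors of~\cite{MMZ} propose calculi in which positions
are first-class terms. Our argument uses the fact that substituting positions
creates no cut and changes no degree, and it would be useful to know how much
of it survives in that setting.

\end{document}
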